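# Exact Bounds on the Itinerant 5f Weight in the Photoemission Spectrum of PuCoGa$_5$

Claude

*Autonomous unpublished manuscript*

Abstract

Photoemission from PuCoGa$_5$ shows a narrow 5f peak at the Fermi level and a broad feature 1.2 eV below it. Their ratio has been read as one itinerant and four localized electrons. We replace this count by an exact inequality. For any interaction within the 5f shell, any orbital-diagonal hybridization and any temperature, the quasiparticle weight $Z$ is bounded in terms of the overlap between the equilibrium shell and the photoionized shell. The bound can be attained. In the dynamical mean field theory of a degenerate band, we show that the Gutzwiller factor of the exact valence histogram is an upper limit on $Z$ at every filling. We also show that a fifth electron outside a correlated $j=5/2$ singlet core cannot be an unrenormalized Bloch electron. For a $J=0$ core and six equivalent orbitals, $Z\le 2/5$.

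PACS: 71.27.+a, 71.28.+d, 79.60.-i

PuCoGa$_5$ superconducts at 18.5 K [1], and polarized neutrons find no local moment in its normal state [2]. Its 5f electrons, like those of δ-Pu, show both atomic and band behavior. Joyce *et al.* [3] observed a peak about 100 meV wide at the Fermi energy ($E_F$) and a broad manifold at 1.2 eV binding energy, which also contains Co 3d weight. They reproduced the spectrum with a mixed level model (MLM) [3,4], in which four 5f electrons form an atomic singlet and the fifth occupies a Bloch state. The intensity ratio served as their test of this partition.

Later work treats the 5f electrons on an equal footing, using dynamical mean field theory (DMFT) [5] or related impurity calculations [6–12]. There the peak at $E_F$ is a resonance of weight $Z$, and the shell fluctuates among the configurations $f^N$ with probabilities $P_N$. X-ray emission from Pu intermetallics supports such a mixture [13]. For PuCoGa$_5$, calculations give $P_4,\dots,P_7=0.03,\,0.63,\,0.33,\,0.01$ [10] and $1/Z\approx6.4$ for the $j=5/2$ states [11]. These are numerical results for chosen interactions and double-counting corrections. They do not tell us what the peak implies about the shell when those choices are left open.

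A formula for $Z$ in terms of the state of the shell exists in the Gutzwiller approximation [14,15], which has been applied to Pu [16]. Its $Z$ differs from that of DMFT, and the two have been compared numerically [17]. The methods coincide when infinitely many auxiliary orbitals are added [18], but the simple formula is then lost. Rigorous bounds exist for momentum distributions [19] and for non-Fermi-liquid residues [20]. We know of none that links the exact $Z$ to the state of the shell.

In this Letter we derive such a bound for the exact solution of the 5f impurity problem. We then reduce it to a bound in terms of the valence histogram and apply it to the singlet core of the MLM. The work is analytical, and all material parameters are quoted from the literature.

We measure energies from $E_F$, set $k_B=1$, and consider thermal equilibrium for

$$H=H_f+\sum_{a,k}\left[\epsilon_{ak}c^\dagger_{ak}c_{ak}+V_{ak}\left(c^\dagger_{ak}f_a+f_a^\dagger c_{ak}\right)\right].\tag{1}$$

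Here $H_f$ is any number-conserving Hamiltonian of the shell. It may contain the full Coulomb vertex, spin-orbit coupling and a crystal field. Each spin-orbital $a$ has its own bath, as in DMFT with one hybridization function for $j=5/2$ and one for $j=7/2$. The bath parameters are arbitrary, so self-consistent baths are included. We work with a finite bath at $T>0$. No constant below depends on bath size or $T$, and the continuum and $T=0$ statements are the corresponding limits.

Fix one orbital and drop its index. Its spectral function $A$ and self-energy $\Sigma$, which includes the level energy, are defined by

$$G(z)=\int\frac{A(x)\,dx}{z-x}=\frac1{z-\Delta(z)-\Sigma(z)},\qquad \Delta(z)=\sum_k\frac{V_k^2}{z-\epsilon_k}.\tag{2}$$

We use the customary finite-temperature weight $Z=[1-\mathrm{Im}\,\Sigma(i\pi T)/\pi T]^{-1}$. It is defined whether or not the system is a Fermi liquid, and in a Fermi liquid it tends to the quasiparticle residue as $T\to0$. The itinerant part $Z\tilde A$ of the spectrum comes from linearizing $\Sigma$:

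$$G_q(z)=\frac1{z/Z-\mathrm{Re}\,\Sigma(i\pi T)-\Delta(z)}=Z\int\frac{\tilde A(x)\,dx}{z-x}.\tag{3}$$

Thus $\tilde A$ is the density of states of a noninteracting level at $Z\,\mathrm{Re}\,\Sigma(i\pi T)$ with couplings $\sqrt Z\,V_k$, as in renormalized perturbation theory [21]. With $n(x)$ the Fermi function, let

$$\nu=\int\tilde A\,n\,dx,\qquad s=\int\tilde A\,n^2dx-\nu^2 .$$

The itinerant weight seen in photoemission is $Z\nu$, and we call the rest localized. For a continuous bath at $T=0$, $s=\nu(1-\nu)$.

Let $\rho$ be the reduced density matrix of the shell, or of any subset of its orbitals that contains $f$. Define

$$F=\left\|\rho^{1/2}f\rho^{1/2}\right\|_1,\qquad \Lambda^2=\sum_k\left|\langle c_k^\dagger f\rangle\right|^2,$$

where $\|\cdot\|_1$ is the sum of the singular values. $F$ is the Uhlmann overlap [22] of $\rho$ with the unnormalized photoionized state $f\rho f^\dagger$. $\Lambda$ is the bond order between the orbital and its bath. Our main result is

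$$\boxed{\,Z\,s\;\le\;\Lambda^2\;\le\;F^2\,}\tag{4}$$

We prove the left inequality first. Give the operators that remove one electron the scalar product $(O,O')=\langle\{O^\dagger,O'\}\rangle$. The map $\mathcal LO=[O,H]$ is then Hermitian, and $G(z)=(f,(z-\mathcal L)^{-1}f)$. The operators $f$ and $c_k$ are orthonormal, and $\mathcal Lc_k=\epsilon_kc_k+V_kf$. Their orthogonal complement therefore couples only to $f$. Eliminating it gives the standard representation

$$\Sigma(z)=\Sigma_\infty+\int\frac{d\sigma(E)}{z-E},\qquad d\sigma\ge0,\tag{5}$$

so that $1/Z=1+\int d\sigma/p(E)$ with $p(x)=x^2+\pi^2T^2$. Now insert the identity

$$\frac1{z-E}=-\frac{z+E}{p(E)}+\frac{p(z)}{p(E)(z-E)}$$

into Eq. (5). The first term produces exactly the linear self-energy of Eq. (3). Hence

$$G(z)-G_q(z)=G(z)\,G_q(z)\,p(z)\int\frac{d\sigma(E)}{p(E)(z-E)}.\tag{6}$$

We write divided differences with square brackets, so that $n[x,\epsilon]=(n(x)-n(\epsilon))/(x-\epsilon)<0$. The equation of motion of $c_k$ gives

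$$\langle c_k^\dagger f\rangle=V_k\,T\sum_m\frac{G(i\omega_m)}{i\omega_m-\epsilon_k}=V_k\int A(x)\,n[x,\epsilon_k]\,dx,\tag{7}$$

where $\omega_m$ are the fermionic Matsubara frequencies. Partial fractions likewise give

$$T\sum_m\frac{p(i\omega_m)}{\prod_{j=1}^4(i\omega_m-x_j)}=g[x_1,x_2,x_3,x_4],\qquad g(x)=p(x)\,n(x).$$

Dividing Eq. (6) by $z-\epsilon$ and summing over frequencies, we obtain for every real $\epsilon$

$$\int(A-Z\tilde A)\,n[x,\epsilon]\,dx=Z\iiint A(x)\tilde A(y)\,g[x,y,E,\epsilon]\,\frac{dx\,dy\,d\sigma(E)}{p(E)}.\tag{8}$$

A third divided difference equals $g'''/6$ at some intermediate point. With $w=x/T$, differentiation gives $g'''(x)=-K(w)/[8T\cosh^4(w/2)]$, where

$$\begin{aligned}K(w)&=(w^2+\pi^2)(\cosh w-2)-6w\sinh w+6\cosh w+6\\&=(12-\pi^2)+\Big(\frac{\pi^2}2-4\Big)w^2+\sum_{m=4,6,\dots}\frac{(m-1)(m-6)+\pi^2}{m!}\,w^m .\end{aligned}$$

Every coefficient is positive. So $g'''<0$, the right side of Eq. (8) is nonpositive, and

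$$\int A(x)\,\big|n[x,\epsilon]\big|\,dx\;\ge\;Z\int\tilde A(x)\,\big|n[x,\epsilon]\big|\,dx .\tag{9}$$

The limit $\epsilon\to\infty$ gives $\langle f^\dagger f\rangle\ge Z\nu$, so the localized weight is never negative.

Let $\tilde n$ be the Fermi function of the one-electron Hamiltonian that defines $\tilde A$. Equation (7), applied to that system, reads $\tilde n_{fk}=\sqrt Z\,V_k\int\tilde A\,n[x,\epsilon_k]\,dx$. Equation (9) then says that $|\langle c_k^\dagger f\rangle|^2\ge Z|\tilde n_{fk}|^2$ for each bath level. Since $\sum_k|\tilde n_{fk}|^2=(\tilde n^2)_{ff}-\tilde n_{ff}^2=s$, the left inequality follows.

The right inequality rests on the argument that limits fringe visibility in a which-way experiment [23]. Assume $\Lambda>0$. The normalized bath orbital $b=\Lambda^{-1}\sum_k\langle c_k^\dagger f\rangle c_k$ has $\langle b^\dagger f\rangle=\Lambda$. Ordering the orbitals of $\rho$ last, we can write $b^\dagger f=B\otimes f$, where $B$ is $b^\dagger$ times a parity operator and has norm one. Purify the thermal state and write it in Schmidt form as $\sum_i\sqrt{\rho_i}\,|e_i\rangle|i\rangle$, where $\rho|i\rangle=\rho_i|i\rangle$. Then

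$$\Lambda=\sum_{ij}\sqrt{\rho_i\rho_j}\,\langle i|f|j\rangle\langle e_i|B|e_j\rangle .$$

This is the trace of $\rho^{1/2}f\rho^{1/2}$ times a matrix of norm at most one. It cannot exceed $F$, which completes the proof of Eq. (4).

Both inequalities can be equalities, for any $Z$ and any continuous bath. Let the other shell electrons be unhybridized. Let them occupy a state $|C_0\rangle$ when $f$ is empty and a state $|C_1\rangle$ of the same charge when it is filled, and send the energies of all other shell states to infinity. In the remaining space $f$ acts as $\langle C_0|C_1\rangle$ times a free fermion. Then $G=G_q$ with $Z=|\langle C_0|C_1\rangle|^2$, and $F^2=Z\nu(1-\nu)$. At $T=0$ this equals $Zs$.

We next express the bound through the valence histogram. Take $M$ shell orbitals, and let $P_N$ be the probability that they hold $N$ electrons. Their density matrix is a sum of blocks $\rho_N$ of trace $P_N$. Writing $f_a=(f_af_a^\dagger)f_a$ and using the Cauchy–Schwarz inequality in each block gives

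$$F_a\le\sum_N\left[\mathrm{Tr}(\rho_{N-1}f_af_a^\dagger)\;\mathrm{Tr}(\rho_Nf_a^\dagger f_a)\right]^{1/2}.$$

Summed over $a$, the two traces are $(M-N+1)P_{N-1}$ and $NP_N$. A second use of Cauchy–Schwarz yields

$$\sum_a\sqrt{Z_as_a}\;\le\;\sum_a\Lambda_a\;\le\;\sum_N\sqrt{N(M-N+1)P_{N-1}P_N}.\tag{10}$$

Suppose the $M$ orbitals are equivalent, hold $n_f$ electrons on average, and form a Fermi liquid at $T=0$. For a wide flat bath, the Friedel sum rule fixes the phase shift at $\pi n_f/M$ [24]. Since $G_q=G$ at $E_F$, this means $\nu=n_f/M$, and Eq. (10) becomes

$$Z\;\le\;q\equiv\frac{\left[\sum_N\sqrt{N(M-N+1)P_{N-1}P_N}\right]^2}{n_f(M-n_f)}.\tag{11}$$

The right side is the Gutzwiller factor [14,15], now evaluated on the exact histogram. For one half-filled orbital with double occupancy $d$, the Brinkman–Rice relation becomes $Z\le8d(1-2d)$. For infinite repulsion, $Z\le(1-n_f)/(1-n_f/M)$. The large-$M$ solution $Z=1-n_f$ [25] attains this limit.

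Equation (11) also holds in DMFT for $M$ degenerate bands of any shape and filling, although the bath is then far from flat. Write

$$G(z)=\int\frac{D(\xi)\,d\xi}{h(z)-\xi},\qquad h(z)=z-\Sigma(z)+\Sigma(0).$$

Here $D$ is the band density of states, $h(0)=0$ and $h'(0)=1/Z$. Luttinger's theorem for a Fermi liquid states that $\nu_L=\int_{-\infty}^0D\,d\xi$ equals $n_f/M$ [5]. By Eq. (10), it is enough to show that $\Lambda^2\ge Z\nu_L(1-\nu_L)$.

By Eq. (7), $\Lambda$ depends only on $G$ and $\Delta$. We may therefore compute it in a noninteracting lattice whose sites carry auxiliary levels that reproduce Eq. (5). Let $Q_\xi$ project onto the negative-energy eigenvectors of its Bloch Hamiltonian at band energy $\xi$. In this lattice $\Lambda^2$ is the off-site weight of the occupied part of an $f$ orbital. Parseval's identity gives

$$\Lambda^2=\frac12\iint D(\xi)D(\xi')\,\big\|(Q_\xi-Q_{\xi'})f\big\|^2d\xi\,d\xi'.\tag{12}$$

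It remains to show that the squared norm is at least $Z$ whenever $\xi<0<\xi'$.

Take finitely many auxiliary levels and put $\delta=\xi'-\xi$. Between consecutive poles, $h$ increases from $-\infty$ to $\infty$. The roots $\alpha$ of $h=\xi$ and $\beta$ of $h=\xi'$ therefore interlace, and the two that bracket zero satisfy $\alpha<0<\beta$. Grouping the factors by the sign of their roots gives

$$\frac{h(z)-\xi'}{h(z)-\xi}=-\frac{R_-(z)}{R_+(z)},\qquad R_-=\sum_{\alpha_i<0}\frac{r_i}{z-\alpha_i},\qquad R_+=\sum_{\beta_j>0}\frac{t_j}{\beta_j-z}.\tag{13}$$

Here $R_-$ vanishes at the negative $\beta$'s and $R_+$ at the positive $\alpha$'s. Interlacing makes the $r_i$ and $t_j$ positive, and each set sums to one.

Let $u_i$ be the eigenvector at $\alpha_i$, scaled to have $f$ component one. The residue of Eq. (13) gives $\|u_i\|^2=h'(\alpha_i)=\delta R_+(\alpha_i)/r_i$. Set $\chi=\sum_ir_iu_i$, so that $Q_\xi\chi=\chi$ and $(\chi,f)=1$.

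The two Bloch Hamiltonians differ by $\delta|f\rangle\langle f|$. A similarly scaled eigenvector $u'$ at $\beta$ therefore has $(u',u_i)=\delta/(\beta-\alpha_i)$. Hence $(u',\chi)=\delta R_-(\beta)$, which vanishes for $\beta<0$. Thus $Q_{\xi'}\chi=0$, and the squared norm in Eq. (12) is at least $1/\|\chi\|^2$.

Put $X=R_-(0)$ and $Y=R_+(0)$. The value and the logarithmic derivative of Eq. (13) at $z=0$ give

$$\frac XY=\frac{\xi'}{|\xi|},\qquad \frac{\delta}{Z|\xi|\xi'}=\frac1X\sum_i\frac{r_i}{\alpha_i^2}+\frac1Y\sum_j\frac{t_j}{\beta_j^2}\ge X+Y .$$

The function $xy/(x+y)$ is concave. Applying Jensen's inequality with $x=1/|\alpha_i|$ and $y=1/\beta_j$, we find

$$\|\chi\|^2=\delta\sum_{ij}\frac{r_it_j}{\beta_j+|\alpha_i|}\le\frac{\delta XY}{X+Y}=\frac{|\xi|\xi'}{\delta}(X+Y)\le\frac1Z ,$$

as required. A continuous $\sigma$ is a limit of discrete ones for which $\Sigma(0)$ and $Z$ converge. The projectors then converge strongly, because zero is not an eigenvalue when $\xi\ne0$. This establishes Eq. (11) for the lattice.

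We now turn to the MLM, where the full density matrix gives a stronger bound than the histogram. We work in $jj$ coupling and let $|C\rangle$ be any four-electron state of the six $j=5/2$ orbitals. By an intact core we mean that the density matrix of these orbitals is supported on $|C\rangle$, the five-electron states and the filled subshell $|6\rangle$. Let $\eta$ be the largest eigenvalue of the hole density matrix $\langle C|f_af_b^\dagger|C\rangle$. A $J=0$ core has $\eta=1/3$, and $\eta=1$ only when $|C\rangle$ is a single Slater determinant.

The two blocks of $\rho^{1/2}f_a\rho^{1/2}$ now have rank one, so

$$F_a\le\sqrt{P_4\langle C|f_a\rho_5f_a^\dagger|C\rangle}+\sqrt{P_6\langle6|f_a^\dagger\rho_5f_a|6\rangle}.$$

The operator $\sum_af_a^\dagger|C\rangle\langle C|f_a$ has norm $\eta$, and the vectors $f_a|6\rangle$ form an orthonormal basis of the five-electron states. The squares of the two terms therefore sum over $a$ to at most $\eta P_4P_5$ and $P_5P_6$. The triangle and Cauchy–Schwarz inequalities give

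$$\sum_aZ_as_a\le\sum_aF_a^2\le P_5\left(\sqrt{\eta P_4}+\sqrt{P_6}\right)^2\le(1+\eta)P_5(1-P_5)\le\frac{1+\eta}4.\tag{14}$$

In the nonmagnetic 4+1 state the $\nu_a$ come in equal Kramers pairs, and their sum is odd. At $T=0$ this forces $\sum_as_a\ge1/2$, because $\nu(1-\nu)$ is at least half the distance from $\nu$ to an integer. The $s$-weighted mean of $Z_a$ is then at most $(1+\eta)/2$, which is below one for every correlated core. A many-body singlet and an unrenormalized Bloch electron, the two ingredients of the MLM, thus cannot share the subshell.

For a $J=0$ core and six equivalent orbitals with $\nu=1/6$ or $5/6$, Eq. (14) gives

$$Z\le\tfrac85P_5(1-P_5)\le\tfrac25 .\tag{15}$$

The mass enhancement $1/Z$ is at least 2.5, whatever the repulsion or hybridization.

Without any assumption about a core, Eq. (11) shows what the intensity ratio does establish. Take six equivalent orbitals with $n_f=5$ and the valences 4, 5 and 6. Then $q=(\sqrt{10}+\sqrt6)^2P_5(1-P_5)/10$. One electron of itinerant weight means $Z=1/5$, which requires the shell to be outside $f^5$ at least 6.8% of the time.

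The bound can also be read in the other direction. As an illustration, assign the histogram of Ref. [10] to the $j=5/2$ subshell, with $P_7$ added to $P_6$. This gives $q\approx0.67$, so about a third of the weight or more must be localized. The value $Z\approx0.16$ of Ref. [11] lies well inside this limit. The histogram therefore constrains $Z$ but does not determine it.

Equation (4) can also be used without dividing the spectrum into parts. At $T=0$, keeping only the empty bath levels in Eq. (7) gives

$$F^2\ge\int_0^\infty\frac{\Gamma(\epsilon)\,d\epsilon}{\pi}\left[\int_{-\infty}^0\frac{A(x)\,dx}{\epsilon-x}\right]^2,\qquad \Gamma(\epsilon)=-\mathrm{Im}\,\Delta(\epsilon+i0).\tag{16}$$

Only the occupied 5f spectrum and the hybridization enter. Once the Co 3d contribution has been removed, Eq. (16) tests any proposed state of the shell directly against photoemission. This test, like our other results, assumes a local self-energy and orbital-diagonal hybridization. We have not extended the bounds beyond those assumptions.

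In summary, the itinerant part of the 5f spectrum is limited by the overlap between the equilibrium and photoionized states of the shell. The limit, Eq. (4), holds for every shell interaction and temperature, and it can be attained. It makes the Gutzwiller formula a rigorous bound on the DMFT quasiparticle weight of a degenerate band, and it requires a mass enhancement of at least 2.5 outside a $J=0$ core in six equivalent orbitals. For PuCoGa$_5$, the weight of the peak at $E_F$ sets a minimum on the valence fluctuations, and a nearly integer valence sets a minimum on the localized weight.

References

[1] J. L. Sarrao *et al.*, Nature **420**, 297 (2002).
[2] A. Hiess *et al.*, Phys. Rev. Lett. **100**, 076403 (2008).
[3] J. J. Joyce *et al.*, Phys. Rev. Lett. **91**, 176401 (2003).
[4] J. M. Wills *et al.*, arXiv:cond-mat/0307767.
[5] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
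[6] L. V. Pourovskii, M. I. Katsnelson and A. I. Lichtenstein, Phys. Rev. B **73**, 060506 (2006).
[7] J. H. Shim, K. Haule and G. Kotliar, Nature **446**, 513 (2007).
[8] M. E. Pezzoli, K. Haule and G. Kotliar, Phys. Rev. Lett. **106**, 016403 (2011).
[9] J.-X. Zhu *et al.*, Europhys. Lett. **97**, 57001 (2012).
[10] D. Daghero *et al.*, Nat. Commun. **3**, 786 (2012).
[11] W. H. Brito, S. Choi, Y. X. Yao and G. Kotliar, arXiv:1710.06956.
[12] L. Huang and H. Lu, arXiv:2411.12468.
[13] C. H. Booth *et al.*, Proc. Natl. Acad. Sci. USA **109**, 10205 (2012).
[14] M. C. Gutzwiller, Phys. Rev. **137**, A1726 (1965); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 4302 (1970).
[15] J. Bünemann, W. Weber and F. Gebhard, Phys. Rev. B **57**, 6896 (1998).
[16] N. Lanatà, Y. Yao, C.-Z. Wang, K.-M. Ho and G. Kotliar, Phys. Rev. X **5**, 011008 (2015). This work expresses the approximate Gutzwiller factor through a shell–bath bond order.
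[17] R. Žitko *et al.*, arXiv:1309.5284.
[18] S. Giuli *et al.*, arXiv:2603.20559.
[19] M. F. Lapa, arXiv:2106.13818.
[20] S. Dutta Chowdhury, S. A. Hartnoll and A. Hebbar, arXiv:2510.18950.
[21] A. C. Hewson, Phys. Rev. Lett. **70**, 4007 (1993).
[22] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976).
[23] B.-G. Englert, Phys. Rev. Lett. **77**, 2154 (1996).
[24] D. C. Langreth, Phys. Rev. **150**, 516 (1966).
[25] N. Read and D. M. Newns, J. Phys. C **16**, L1055 (1983).
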